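\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mean}{\frac1{2\pi}\int_0^{2\pi}}

\begin{document}
\title[Trace inequalities of BMV type and Mahler measures]
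{All linear inequalities for spectral shift functions and trace inequalities of BMV type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all linear inequalities with smooth test functions satisfied by the spectral shift functions of a self-adjoint pencil $H+tV$, and all dimension-free trace inequalities of Bessis--Moussa--Villani type. Such an inequality holds if and only if its scalar symbol is a limit of positive combinations of Mahler measures. The theorems of Stahl and Hein\"avaara come from Mahler measures of degree two, whereas no algebraic family of bounded complexity generates all the inequalities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The BMV conjecture and the positivity of higher order spectral shift functions are two instances of one question: which linear inequalities tie together the spectra of the operators $H+tV$, $t\in\R$, for all self-adjoint $H$ and $V$? We give a complete set of generators for these inequalities and show that the known positivity theorems do not account for all of them.

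The conjecture of Bessis, Moussa, and Villani \cite{BMV}, proved by Stahl \cite{Stahl}, states that $t\mapsto\Tr(e^{-H-tV})$ is the Laplace transform of a positive measure when $H$ and $V\ge0$ are Hermitian matrices. Hein\"avaara \cite{He} derived this and many other inequalities from a positive measure on the plane, the tracial joint spectral measure of $(H,V)$. His construction has been extended to finite von Neumann algebras \cite{PRT}, and a related planar measure was used in \cite{DLV} to find the symmetrized polynomials whose traces decrease under pinching. Certificates by sums of Hermitian squares \cite{KS} fail for infinitely many of the BMV inequalities \cite{CDT}. For three points of a pencil, all restrictions on the spectra are given by Horn's inequalities \cite{Kl,KT}. We know of no published complete description for four or more points.

Let $\Scal^n$ denote the $n$th Schatten--von Neumann ideal on a separable Hilbert space, which may be finite-dimensional. For a possibly unbounded self-adjoint $H$, for $V=V^*\in\Scal^n$, and for $f\in C_c^\infty(\R)$, put
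\[
\Rcal_n(f,H,V)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}.
\]
The spectral shift function of order $n$ is supplied by the following result of \cite{Kr,Ko,PSS}.

\begin{thm}\label{thm:ssf}
There is a unique $\eta_{n,H,V}\in L^1(\R)$ such that
\[
\Tr\big(\Rcal_n(f,H,V)\big)=\int_\R f^{(n)}(\lambda)\,\eta_{n,H,V}(\lambda)\,d\lambda,\qquad f\in C_c^\infty(\R).
\]
It satisfies $\|\eta_{n,H,V}\|_1\le c_n\|V\|_n^n$ and vanishes outside the convex hull of $\sigma(H)\cup\sigma(H+V)$.
\end{thm}

Pradhan and Skripka \cite{PS} deduced from \cite{He} that $\eta_{n,H,V}\ge0$ if $n$ is even or $V\ge0$, and they obtained an infinite-dimensional BMV theorem. Relatively Schatten perturbations are treated in \cite{PS2}. We consider the general functional
\begin{equation}\label{eq:Lambda}
\Lambda(H,V)=\sum_{j=1}^r\int_\R g_j(\lambda)\,\eta_{n_j,\,H+s_jV,\,t_jV}(\lambda)\,d\lambda,
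\end{equation}
where $n_j\in\N$, $s_j,t_j\in\R$, and the functions $g_j\in C_c^\infty(\R)$ are real. Its \emph{symbol} is the function $(x,y)\mapsto\Lambda(x,y)$ on $\R^2$ obtained by substituting $1\times1$ matrices. Nonnegativity of the symbol is necessary for $\Lambda\ge0$, but it is not sufficient.

The exact condition involves the polynomials
\begin{equation}\label{eq:P}
P(\zeta;x,y)=1+\sum_{j=1}^d(\alpha_j+\beta_jx+\gamma_jy)\,\zeta^j,\qquad \alpha_j,\beta_j,\gamma_j\in\C,
\end{equation}
and their logarithmic Mahler measures
\begin{equation}\label{eq:M}
M_P(x,y)=\mean\log|P(e^{i\theta};x,y)|\,d\theta
=\sum_{\substack{|\zeta|<1\\ P(\zeta;x,y)=0}}\log\frac1{|\zeta|}.
\end{equation}
The second equality is Jensen's formula, with zeros counted by multiplicity. Thus $M_P$ is a continuous nonnegative function on $\R^2$.

In Theorem \ref{thm:main-ssf} we prove that \emph{$\Lambda(H,V)\ge0$ for all $H$ and $V$ if and only if the symbol of $\Lambda$ is a distributional limit of positive linear combinations of the functions $M_P$}. Constraints such as $V\ge0$ or $H\ge mI$ only restrict the domain of the symbol. This is a consequence of Theorem \ref{thm:main}, which describes all trace positive functions in the Weyl calculus of two Hermitian matrices. That theorem covers every inequality $\sum_j\Tr f_j(H+t_jV)\ge0$ with smooth $f_j$, and every linear inequality between the coefficients of the polynomials $t\mapsto\Tr(H+tV)^k$. The description is by generators of a closed cone, and we do not claim a finite decision procedure.

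The degree $d$ in \eqref{eq:P} arranges the inequalities in a hierarchy. In Proposition \ref{prop:known} we derive the theorems of Stahl and Hein\"avaara and the positivity of $\eta_{n,H,V}$ from the level $d=2$, which gives short proofs of these results. In Theorem \ref{thm:hierarchy} we prove that the hierarchy does not terminate. More generally, no family of inequalities whose symbols have level curves of bounded algebraic degree generates all the others. In particular, for each $n$ there are inequalities between spectral shift functions of order $n$ that are not limits of positive combinations of the inequalities given by tracial joint spectral measures (Corollary \ref{cor:new}).

The validity of the inequalities comes from the plurisubharmonicity of $\log|\det|$. Integrals of $\log|\det|$ also underlie the density formula of \cite{He}, and Jensen's formula for determinants is used in \cite{Lo}. For completeness of the list we combine three tools: Poletsky's theorem on analytic discs \cite{Po,BS}, H\"ormander's $L^2$ estimate \cite{Ho} applied in the manner of Duval and Sibony \cite{DS}, and the Helton--Vinnikov theorem \cite{HV,LPR}. We pass from the second tool to the third by the reflection of polynomials familiar from rational inner functions on the bidisc \cite[Chapter 5]{Ru}.

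Section \ref{sec:weyl} contains preliminaries. We prove the inequalities in Section \ref{sec:valid} and their completeness in Section \ref{sec:complete}. Section \ref{sec:ssf} treats spectral shift functions, and Section \ref{sec:beyond} treats the hierarchy.

\section{Weyl functional calculus}\label{sec:weyl}

Throughout, $\Omega=J_1\times J_2$, where $J_1,J_2$ are nonempty open intervals, possibly unbounded. For Hermitian matrices $H,V$ of the same size, let $K_{H,V}$ be the product of the convex hulls of $\sigma(H)$ and $\sigma(V)$. For $a,b\in\C$ we have
\[
\|e^{i(aH+bV)}\|\le\exp\max_{(x,y)\in K_{H,V}}(-x\Im a-y\Im b).
\]
By the Paley--Wiener--Schwartz theorem, there is a unique real distribution $w_{H,V}$ supported in $K_{H,V}$ such that
\[
\langle w_{H,V},e^{i(ax+by)}\rangle=\Tr e^{i(aH+bV)}.
\]
For $F$ smooth near $K_{H,V}$ we write $\Tr F(H,V)=\langle w_{H,V},F\rangle$. This is the trace of the Weyl calculus of \cite{An}. After a cutoff we may write $F=\int\widehat F(a,b)e^{i(ax+by)}\,da\,db$ with a Schwartz function $\widehat F$, and then
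\begin{equation}\label{eq:fourier}
\Tr F(H,V)=\int_{\R^2}\widehat F(a,b)\,\Tr e^{i(aH+bV)}\,da\,db .
\end{equation}
Comparison of Fourier transforms gives
\begin{equation}\label{eq:ridge}
\langle w_{H,V},f(ax+by)\rangle=\Tr f(aH+bV),\qquad f\in C^\infty(\R),\quad a,b\in\R .
\end{equation}
In particular, $x^jy^k$ corresponds to the average trace of the words with $j$ letters $H$ and $k$ letters $V$.

\begin{dfn}\label{def:P}
A real distribution $F$ on $\Omega$ is trace positive if
\[
\langle F,w_{H,V}*\rho\rangle\ge0
\]
for all Hermitian matrices $H,V$ of any size and all $0\le\rho\in C_c^\infty(\R^2)$ with $K_{H,V}+\supp\rho\subset\Omega$. We denote the set of such $F$ by $\Pcal(\Omega)$.
\end{dfn}

If $F$ is smooth, the pairing equals $\int\rho(a,b)\Tr F(H+aI,V+bI)\,da\,db$. Hence a smooth $F$ is trace positive exactly when
\[
\Tr F(H,V)\ge0\quad\text{whenever}\quad\sigma(H)\subset J_1,\ \sigma(V)\subset J_2 .
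\]
For general $F\in\Pcal(\Omega)$ and even $\rho\ge0$, we have $\Tr(F*\rho)(H,V)\ge0$ whenever $K_{H,V}+\supp\rho\subset\Omega$.

We equip distributions with the weak topology, in which $\Pcal(\Omega)$ is a closed convex cone. Testing on $1\times1$ matrices shows that its elements are positive measures. Let $\Ccal_d(\Omega)$ be the closed convex cone generated by the restrictions to $\Omega$ of the functions $M_P$ with $P$ as in \eqref{eq:P}. Let $\Ccal(\Omega)$ be the closure of the increasing union $\bigcup_d\Ccal_d(\Omega)$. The family of functions $M_P$ with given $d$ is invariant under real affine changes of $(x,y)$.

For $z=(z_0,z_1,z_2)\in\C^3$ put $\ell_z(x,y)=z_0+z_1x+z_2y$, and let $\mathbf e=(1,0,0)$. For real $w\in C_c^\infty(\R^2)$ define
\[
G_w(z)=\int_{\R^2}w\,\log|\ell_z|\,dx\,dy,\qquad z\ne0 .
\]
Then $G_w(\mathbf e)=0$ and $G_w(cz)=G_w(z)+\log|c|\int w$. The polynomials \eqref{eq:P} are precisely the functions $P(\zeta;\cdot)=\ell_{f(\zeta)}$, where $f:\C\to\C^3$ is a polynomial map with $f(0)=\mathbf e$.

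\begin{lma}\label{lem:G}
The function $G_w$ is continuous on $\C^3\setminus\{0\}$. If $P(\zeta;\cdot)=\ell_{f(\zeta)}$ is as above, then
\begin{equation}\label{eq:fubini}
\int_{\R^2} w\,M_P\,dx\,dy=\mean G_w(f(e^{i\theta}))\,d\theta .
\end{equation}
\end{lma}

\begin{proof}
Let $K=\supp w$ and $|z|=1$. If $(z_1,z_2)$ is small, then $|\ell_z|\ge1/2$ on $K$. Otherwise $\{|\ell_z|<\varepsilon\}$ lies in a strip of width $O(\varepsilon)$. Hence the area of $K\cap\{|\ell_z|<\varepsilon\}$ is at most $C_K\varepsilon$, and the functions $\log|\ell_z|$, $|z|=1$, are uniformly integrable on $K$. This gives the continuity. It also gives $\int_K|\log|\ell_z||\le C(1+|\log|z||)$ for all $z\ne0$. Since $\log|f|$ is integrable on the unit circle, Fubini's theorem yields \eqref{eq:fubini}.
\end{proof}

\section{Trace positivity of Mahler measures}\label{sec:valid}

In this section we prove the inequalities and recover the known positivity theorems from them.

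\begin{thm}\label{thm:valid}
For every polynomial \eqref{eq:P} we have $M_P\in\Pcal(\R^2)$. Consequently, $\Ccal(\Omega)\subset\Pcal(\Omega)$.
\end{thm}

\begin{proof}
Let $w=w_{H,V}*\rho$ with $\rho\ge0$, and put
\[
U(z)=\int_{\R^2}\rho(a,b)\log\big|\det\big(z_0I+z_1(H+aI)+z_2(V+bI)\big)\big|\,da\,db .
\]
By Jensen's inequality for polynomials in one variable, every polynomial map $f:\C\to\C^3$ satisfies
\begin{equation}\label{eq:submean}
U(f(0))\le\mean U(f(e^{i\theta}))\,d\theta .
\end{equation}

Let $z$ be real with $(z_1,z_2)\ne0$. By \eqref{eq:ridge}, the image of $w$ under $(x,y)\mapsto z_1x+z_2y$ is the convolution of the eigenvalue counting measure of $z_1H+z_2V$ with the image of $\rho$. Hence $G_w(z)=U(z)$. The same is true at $z=\mathbf e$. By homogeneity, $G_w=U$ at all nonzero complex multiples of real vectors.

Let $z\ne0$ be any other vector. Then
\[
z+e^{i\theta}\bar z=2e^{i\theta/2}\Re(e^{-i\theta/2}z)
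\]
is a nonzero complex multiple of a real vector. On $\R^2$ we have $\ell_{\bar z}=\overline{\ell_z}$, so the mean of $\log|\ell_z+e^{i\theta}\ell_{\bar z}|$ over $\theta$ equals $\log|\ell_z|$. By Fubini's theorem and \eqref{eq:submean},
\[
G_w(z)=\mean G_w(z+e^{i\theta}\bar z)\,d\theta=\mean U(z+e^{i\theta}\bar z)\,d\theta\ge U(z).
\]
Thus $G_w\ge U$ on $\C^3\setminus\{0\}$. Now \eqref{eq:fubini} and \eqref{eq:submean} give $\int wM_P\ge U(\mathbf e)=0$.
\end{proof}

The following limits of Mahler measures will be used twice.

\begin{lma}\label{lem:E}
Let $p$ be a real monic polynomial of degree $m\ge2$. Let $s_1,\dots,s_m$ be the zeros of $s\mapsto p(s)+xs+y$, and set
\[
E_p(x,y)=\sum_{j=1}^m(\Im s_j)_+ .
\]
Then $E_p\in\Ccal_m(\R^2)$.
\end{lma}

\begin{proof}
Substitute $s=(\zeta-1)/(i\varepsilon\zeta)$, that is, $1/\zeta=1-i\varepsilon s$. The polynomial $P_\varepsilon=(-i\varepsilon\zeta)^m(p(s)+xs+y)$ has the form \eqref{eq:P} with $d=m$. By \eqref{eq:M}, $M_{P_\varepsilon}=\sum_j\log^+|1-i\varepsilon s_j|$. Hence $\varepsilon^{-1}M_{P_\varepsilon}\to E_p$ locally uniformly as $\varepsilon\downarrow0$.
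\end{proof}

\begin{ppsn}\label{prop:known}
Let $F\ge0$ be a locally bounded Borel function on $\R^2$. Then $F\in\Ccal_2(\R^2)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $F$ is convex along every line parallel to a fixed direction.
\item There is $o\in\R^2$ such that $r\mapsto rF(o+rv)$ is convex on $(0,\infty)$ for every unit vector $v$.
\end{enumerate}
\end{ppsn}

\begin{proof}
For $p(s)=s^2$ we have $E_p=(y-x^2/4)_+^{1/2}$. By affine invariance, for any affine coordinates $X,Y$ on $\R^2$ the cone $\Ccal_2(\R^2)$ contains
\[
\frac{2}{\pi\varepsilon}\,\big(X-Y^2/\varepsilon^2\big)_+^{1/2}.
\]
These functions tend to $X_+\,\delta(Y)$ as $\varepsilon\downarrow0$. Hence the cone contains all the measures
\begin{equation}\label{eq:ray}
\varphi\mapsto\int_0^\infty\varphi(o+sv)\,s\,ds,\qquad o,v\in\R^2,\quad v\ne0 .
\end{equation}
By the Hahn--Banach theorem, it suffices to show that $\int\varphi F\ge0$ for every test function $\varphi$ on which all the measures \eqref{eq:ray} are nonnegative.

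A nonnegative convex function on $\R$ is a locally uniform limit of positive combinations of the functions $(s-a)_+$ and $(a-s)_+$. So (i) follows by integration along parallel lines. A nonnegative convex function on $(0,\infty)$ that tends to $0$ at $0$ is a positive superposition of the functions $(r-a)_+$, $a\ge0$. So (ii) follows by integration in polar coordinates.
\end{proof}

Case (i) with $F=e^{-x}\varphi(y)$, $\varphi\ge0$, is Stahl's theorem. Indeed, it shows that $\varphi\mapsto\langle w_{H,V},e^{-x}\varphi(y)\rangle$ is a positive measure, and the Laplace transform of this measure is $\Tr e^{-H-tV}$ by \eqref{eq:ridge}. For polynomials, case (i) also follows from \cite{DLV}.

Case (ii) applies to
\begin{equation}\label{eq:hein}
F(o+u)=\int_0^1\varphi(o+tu)\,\frac{1-t}{t}\,dt,\qquad 0\le\varphi\in C_c^\infty(\R^2\setminus\{o\}),
\end{equation}
because $rF(o+rv)=\int_0^\infty(r-s)_+\,\varphi(o+sv)\,ds/s$. For $o=0$, the positive functional $\varphi\mapsto\Tr F(H,V)$ is the tracial joint spectral measure of \cite{He}. Other choices of $o$ correspond to scalar shifts of $H$ and $V$.

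Finally, the scalar spectral shift function is
\[
\eta_{n,x,y}(\lambda)=\frac{(x+y-\lambda)^{n-1}}{(n-1)!}\big(\mathbf 1_{\{x+y>\lambda\}}-\mathbf 1_{\{x>\lambda\}}\big).
\]
It is positively homogeneous of degree $n-1$ about $o=(\lambda,0)$. It therefore satisfies (ii) when $n$ is even, and so does its product with $\mathbf 1_{\{y>0\}}$ for every $n$. With Theorem \ref{thm:main-ssf} below, this recovers \cite[Theorem 4.1]{PS}.

\section{Completeness of the inequalities}\label{sec:complete}

In this section we prove the converse of Theorem \ref{thm:valid}. We use three known results. The first is due to Poletsky \cite{Po}; see also \cite{BS}.

\begin{thm}\label{thm:poletsky}
Let $G:\C^k\to[-\infty,\infty)$ be upper semicontinuous. Then
\[
u(z)=\inf\Big\{\mean G(f(e^{i\theta}))\,d\theta:\ f:\C\to\C^k\text{ polynomial},\ f(0)=z\Big\}
\]
is plurisubharmonic or identically $-\infty$, and $u\le G$.
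\end{thm}

The theorem is often stated for maps holomorphic near the closed unit disc. Their Taylor polynomials give the same infimum, by upper semicontinuity and Fatou's lemma.

\begin{thm}{\rm(\cite[Theorem 4.4.2]{Ho})}\label{thm:horm}
Let $\psi$ be plurisubharmonic on $\C^k$, and let $g$ be a $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\psi}<\infty$. Then there is $v$ such that $\bar\partial v=g$ and
\[
\int_{\C^k}|v|^2e^{-\psi}(1+|z|^2)^{-2}\le\int_{\C^k}|g|^2e^{-\psi}.
\]
\end{thm}

\begin{thm}{\rm(\cite{HV,LPR})}\label{thm:HV}
Let $\mathfrak p$ be a real form of degree $N$ in three variables with $\mathfrak p(\mathbf e)=1$. Assume that $\mathfrak p(\cdot,z_1,z_2)$ has only real zeros for all real $z_1,z_2$. Then $\mathfrak p(z)=\det(z_0I+z_1A+z_2B)$ for some real symmetric $N\times N$ matrices $A,B$.
\end{thm}

\begin{lma}\label{lem:real}
Let $J_1',J_2'$ be compact intervals, and let $w\in C_c^\infty(\R^2)$ be a real function supported in $J_1'\times J_2'$. Assume that $\int w=1$ and that $\int wM_P\ge0$ for all polynomials \eqref{eq:P} of all degrees. Then there are Hermitian matrices $H_\nu,V_\nu$ of sizes $N_\nu$, with spectra in $J_1'$ and $J_2'$ respectively, such that
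\[
\lim_{\nu\to\infty}N_\nu^{-1}\Tr F(H_\nu,V_\nu)=\int wF
\]
for every $F$ that is smooth near $J_1'\times J_2'$.
\end{lma}

\begin{proof}
After a dilation we may assume that $\supp w$ lies in the unit disc. Let $\D$ be the open unit disc in $\C$, and put $L(a,c)=\log^+|a|+\log^+|c|$.

\smallskip
Step 1: a plurisubharmonic extension.

Set $G_w(0)=-\infty$. By Lemma \ref{lem:G} and homogeneity, $G_w$ is upper semicontinuous on $\C^3$ and $G_w(z)\le\log|z|+C$. Let $u$ be its envelope from Theorem \ref{thm:poletsky}. By \eqref{eq:fubini} and the hypothesis, $u(\mathbf e)\ge0$. Hence $u$ is plurisubharmonic and $u(\mathbf e)=G_w(\mathbf e)=0$.

Define $\Phi:\C^2\to\C^3$ by
\[
\Phi(a,c)=\big(1+ac,\ a+c,\ i(a-c)\big).
\]
With $\omega=x+iy$ we have $\ell_{\Phi(a,c)}(x,y)=(1+a\omega)+c(a+\bar\omega)$. This does not vanish when $(a,c)\in\D^2$ and $|\omega|\le1$, because
\[
|1+a\omega|^2-|a+\bar\omega|^2=(1-|a|^2)(1-|\omega|^2)\ge0 .
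\]
Therefore $h(a,c)=\int w\log\ell_{\Phi(a,c)}$, with the branch that vanishes at $a=c=0$, is holomorphic on $\D^2$. It satisfies $\Re h=G_w\circ\Phi$. Since $\overline{\Phi(a,c)}=\Phi(\bar c,\bar a)$, it also satisfies
\begin{equation}\label{eq:sym}
\overline{h(\bar c,\bar a)}=h(a,c).
\end{equation}
The function $\phi=u\circ\Phi$ is plurisubharmonic on $\C^2$. On $\D^2$ we have $\phi-\Re h\le0$, with equality at the origin. The maximum principle and the bound on $G_w$ give
\begin{equation}\label{eq:phi}
\phi=\Re h\ \text{ on }\D^2,\qquad \phi\le L+C\ \text{ on }\C^2 .
\end{equation}

\smallskip
Step 2: polynomials without zeros in the bidisc.

Fix $0<r<1$ and $\varepsilon>0$. Put $h_r(a,c)=h(ra,rc)$ and $\phi_r(a,c)=\phi(ra,rc)$. Choose $R>1$ with $R^4<1/r$, and choose $\chi\in C_c^\infty(r^{-1}\D^2)$ equal to $1$ on $R^4\D^2$. For $k\in\N$, apply Theorem \ref{thm:horm} with
\[
g=e^{kh_r}\bar\partial\chi,\qquad \psi=2k(\phi_r+\varepsilon L).
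\]
On $\supp g$ we have $\phi_r=\Re h_r$ and $L\ge4\log R$. So the solution $v_k$ satisfies
\begin{equation}\label{eq:L2}
\int_{\C^2}|v_k|^2e^{-\psi}(1+|a|^2+|c|^2)^{-2}\le CR^{-8k\varepsilon},
\end{equation}
where $C$ does not depend on $k$.

On $R\D^2$ the function $v_k$ is holomorphic and $L\le2\log R$. Hence
\[
\int_{R\D^2}|v_ke^{-kh_r}|^2\le C'R^{-4k\varepsilon}.
\]
By the mean value inequality, the entire functions $q_k=\chi e^{kh_r}-v_k$ satisfy
\begin{equation}\label{eq:q}
q_ke^{-kh_r}\to1\quad\text{uniformly on }\overline{\D}{}^2\text{ as }k\to\infty .
\end{equation}
By \eqref{eq:phi} and \eqref{eq:L2}, $q_k$ is square integrable with the weight
\[
e^{-2k(1+\varepsilon)L}(1+|a|^2+|c|^2)^{-2}.
\]
This weight depends only on $|a|$ and $|c|$. By Parseval's identity on tori, every monomial $a^ic^j$ that occurs in $q_k$ is square integrable too, which forces $i,j<k(1+\varepsilon)+1$. Thus $q_k$ is a polynomial of degree at most $N-1$ in each variable, where
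\[
N=\lceil k(1+\varepsilon)\rceil+1 .
\]
Replace $q_k$ by the average of $q_k(a,c)$ and $\overline{q_k(\bar c,\bar a)}$. By \eqref{eq:sym} this preserves \eqref{eq:q}, and now $q_k$ has the symmetry \eqref{eq:sym} as well. From here on $k$ is so large that $q_k$ has no zeros in $\overline{\D}{}^2$.

\smallskip
Step 3: matrices.

Put
\[
q_k^\sharp(a,c)=(ac)^Nq_k(1/c,1/a),\qquad p_k=\frac{q_k+q_k^\sharp}{q_k(0,0)} .
\]
The polynomial $q_k^\sharp$ is divisible by $ac$. By the symmetry of $q_k$, we have $|q_k^\sharp|=|q_k|$ on the torus $|a|=|c|=1$. The maximum principle gives $|q_k^\sharp|\le|ac|\,|q_k|$ on $\D^2$. Hence $p_k$ has no zeros in $\D^2$, $p_k(0,0)=1$, and
\begin{equation}\label{eq:logp}
k^{-1}\log p_k\to h_r\quad\text{locally uniformly on }\D^2 .
\end{equation}

We have $p_k(a,c)=(ac)^Np_k(1/c,1/a)$. Therefore $b^Np_k(a,1/b)$ is a symmetric polynomial in $a,b$ of degree at most $N$ in each variable. So it is a polynomial of total degree at most $N$ in $a+b$ and $ab$. Setting $b=1/c$ and multiplying by $c^N$, we see that $p_k$ is a form of degree $N$ in $c$, $1+ac$, and $a$. In other words,
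\[
p_k=\mathfrak p_k\circ\Phi
\]
for a form $\mathfrak p_k$ of degree $N$ with $\mathfrak p_k(\mathbf e)=1$. The polynomial $p_k$ has the symmetry \eqref{eq:sym}, and the scalar multiples of the vectors $\Phi(a,c)$ cover a neighborhood of $\mathbf e$. Hence $\mathfrak p_k$ has real coefficients.

For $\zeta\in\D$ and $\theta\in\R$,
\begin{equation}\label{eq:jouk}
\Phi(\zeta e^{-i\theta},\zeta e^{i\theta})=(1+\zeta^2,\ 2\zeta\cos\theta,\ 2\zeta\sin\theta).
\end{equation}
The function $(1+\zeta^2)/(2\zeta)$ maps $\D\setminus\{0\}$ onto $\C\setminus[-1,1]$. So all zeros of $\mathfrak p_k(\cdot,\cos\theta,\sin\theta)$ lie in $[-1,1]$. By Theorem \ref{thm:HV},
\[
\mathfrak p_k(z)=\det(z_0I+z_1A+z_2B)
\]
with real symmetric $N\times N$ matrices such that $\|A\cos\theta+B\sin\theta\|\le1$ for all $\theta$.

Now let $r\uparrow1$ and $\varepsilon\downarrow0$, and let $k\to\infty$ sufficiently fast. By \eqref{eq:logp} we obtain matrices $A_\nu,B_\nu$ of sizes $N_\nu$ for which the corresponding functions $N_\nu^{-1}\log p_k$ converge to $h$ locally uniformly on $\D^2$. Restrict to the points \eqref{eq:jouk}, cancel the term $\log(1+\zeta^2)$ using $\int w=1$, and put $s=2\zeta/(1+\zeta^2)$. This gives
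\[
N_\nu^{-1}\Tr\log\big(I+s(A_\nu\cos\theta+B_\nu\sin\theta)\big)\to\int w\log\big(1+s(x\cos\theta+y\sin\theta)\big)
\]
uniformly for small complex $s$. Hence all moments converge. Since the matrices are uniformly bounded,
\begin{equation}\label{eq:char}
N_\nu^{-1}\Tr e^{i(aA_\nu+bB_\nu)}\to\int w\,e^{i(ax+by)},\qquad a,b\in\R .
\end{equation}

\smallskip
Step 4: location of the spectra.

Let $\pi_j$ be the nearest point map of $\R$ onto $J_j'$, and put $H_\nu=\pi_1(A_\nu)$ and $V_\nu=\pi_2(B_\nu)$. By \eqref{eq:char} with $b=0$, the eigenvalue distributions of $A_\nu$ converge weakly to a measure supported in $J_1'$. Hence $\|A_\nu-H_\nu\|_1=o(N_\nu)$. In the same way, $\|B_\nu-V_\nu\|_1=o(N_\nu)$. For Hermitian $X,Y$ we have $|\Tr e^{iX}-\Tr e^{iY}|\le\|X-Y\|_1$, so \eqref{eq:char} holds for $(H_\nu,V_\nu)$ too. The lemma now follows from \eqref{eq:fourier} by dominated convergence.
\end{proof}

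\begin{thm}\label{thm:main}
For every open rectangle $\Omega=J_1\times J_2$,
\[
\Pcal(\Omega)=\Ccal(\Omega).
\]
In particular, a real $F\in C^\infty(\Omega)$ satisfies $\Tr F(H,V)\ge0$ for all Hermitian matrices with $\sigma(H)\subset J_1$ and $\sigma(V)\subset J_2$ if and only if $F$ is a distributional limit on $\Omega$ of positive linear combinations of the Mahler measures \eqref{eq:M}.
\end{thm}

\begin{proof}
Theorem \ref{thm:valid} gives one inclusion. Suppose that $F\in\Pcal(\Omega)\setminus\Ccal(\Omega)$. By the Hahn--Banach theorem, there is a real $w\in C_c^\infty(\Omega)$ such that $\langle F,w\rangle<0$ and $\int wM_P\ge0$ for all $P$. Since $M_{1+2\zeta}=\log2$, we have $\int w\ge0$. Adding a small nonnegative test function to $w$ preserves both inequalities, so we may assume that $\int w>0$, and then that $\int w=1$.

Apply Lemma \ref{lem:real} with a compact rectangle $J_1'\times J_2'\subset\Omega$ containing $\supp w$. For an even mollifier $\rho\ge0$ with small support, we obtain
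\[
\int w\,(F*\rho)=\lim_{\nu\to\infty}N_\nu^{-1}\Tr(F*\rho)(H_\nu,V_\nu)\ge0 .
\]
Letting $\rho$ tend to the Dirac measure gives $\langle F,w\rangle\ge0$, a contradiction.
\end{proof}

\section{Inequalities for spectral shift functions}\label{sec:ssf}

We now pass to operators. The continuity result that we need is taken from \cite{PS}.

\begin{thm}\label{thm:main-ssf}
Let $\Lambda$ be given by \eqref{eq:Lambda}, let $F$ be its symbol, and let $n=\min_jn_j$. For every open rectangle $\Omega=J_1\times J_2$ the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda(H,V)\ge0$ for all self-adjoint $H$ and $V=V^*\in\Scal^n$, in any separable Hilbert space, with $\sigma(H)\subset\overline{J_1}$ and $\sigma(V)\subset\overline{J_2}$.
\item The same holds in finite-dimensional spaces.
\item $F$ is a distributional limit on $\Omega$ of positive linear combinations of the Mahler measures \eqref{eq:M}.
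\end{enumerate}
\end{thm}

\begin{proof}
Step 1: matrices.

Let $f_j\in C^\infty(\R)$ satisfy $f_j^{(n_j)}=g_j$. For matrices $H,V$, apply Theorem \ref{thm:ssf} to a cutoff of $f_j$. It shows that the $j$th term of \eqref{eq:Lambda} equals
\[
\Tr f_j\big(H+(s_j+t_j)V\big)-\sum_{k=0}^{n_j-1}\frac{t_j^k}{k!}\frac{d^k}{ds^k}\Tr f_j(H+sV)\Big|_{s=s_j}.
\]
In particular, $F$ is smooth. By \eqref{eq:ridge} and its derivatives with respect to $b$, we have $\Lambda(H,V)=\Tr F(H,V)$. This depends continuously on $(H,V)$, so (ii) is equivalent to $F\in\Pcal(\Omega)$. By Theorem \ref{thm:main}, (ii) is equivalent to (iii).

\smallskip
Step 2: operators.

It remains to deduce (i) from (ii). Choose increasing finite-rank orthogonal projections $\Pi_k$ whose ranges have a core of $H$ as their union. Put $H_k=\Pi_kH\Pi_k$ and $V_k=\Pi_kV\Pi_k$. Then $\|V_k-V\|_n\to0$. For each $s\in\R$ we have $H_k+sV_k\to H+sV$ on that core, and hence in the strong resolvent sense \cite[Theorem VIII.25]{RS}. The restrictions of $H_k$ and $V_k$ to the range of $\Pi_k$ have spectra in $\overline{J_1}$ and $\overline{J_2}$. The orthogonal complement does not contribute to the spectral shift functions. Thus $\Lambda(H_k,V_k)\ge0$.

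Let $l\ge n$ and $f\in C_c^\infty(\R)$. By \cite[Lemmas 2.4 and 2.7]{PS}, and by the Birman--Solomyak formula when $l=1$, the remainder is a multilinear operator integral:
\[
\Rcal_l(f,X,Y)=T_{f^{[l]}}^{X,X+Y,X,\dots,X}(Y,\dots,Y).
\]
By \cite[Lemma 2.5]{PS}, such integrals converge in trace norm when the upper operators converge in the strong resolvent sense and $Y$ converges in $\Scal^l$. Hence, for all $s,t\in\R$,
\begin{equation}\label{eq:conv}
\int g\,\eta_{l,H_k+sV_k,tV_k}\,d\lambda\to\int g\,\eta_{l,H+sV,tV}\,d\lambda
\end{equation}
whenever $g=f^{(l)}$ with $f\in C_c^\infty(\R)$. These $g$ are dense in $C_0(\R)$, because a finite measure that annihilates them has a polynomial density and is therefore zero. By the $L^1$ bound in Theorem \ref{thm:ssf}, \eqref{eq:conv} holds for all $g\in C_0(\R)$. Thus $\Lambda(H,V)=\lim_k\Lambda(H_k,V_k)\ge0$.
\end{proof}

\section{Beyond the BMV theorem}\label{sec:beyond}

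In this section we show that no description of bounded algebraic complexity can replace Theorem \ref{thm:main}.

\begin{dfn}
A family $\Gcal$ of locally integrable functions on $\Omega$ has complexity at most $D\in\N$ if, for every $G\in\Gcal$ and $c>0$, the boundary of $\{G>c\}$ in $\Omega$ lies in the zero set of a nonzero real polynomial of degree at most $D$.
\end{dfn}

For $m\ge2$, let $E_m$ be the function of Lemma \ref{lem:E} associated with
\[
p(s)=s^2(s+1)(s+2)\cdots(s+m-2).
\]
It is trace positive on $\R^2$ by Theorem \ref{thm:valid}.

\begin{lma}\label{lem:local}
There are $\alpha,c>0$ and a real-analytic function $g$ near $[-\alpha,\alpha]$, with $g(0)=g'(0)=0$ and $g''>0$, such that the following assertions hold.
\begin{enumerate}[(i)]
\item On $[-\alpha,\alpha]^2$ we have $E_m=0$ if $y\le g(x)$, and $E_m\ge c\,(y-g(x))^{1/2}$ if $y>g(x)$.
\item A nonzero polynomial of degree at most $m-2$ has only finitely many zeros on the graph of $g$ over $[-\alpha,\alpha]$.
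\end{enumerate}
\end{lma}

\begin{proof}
(i) Since $p''(0)>0$, for small $x$ the function $p(s)+xs$ has a unique critical point $s(x)$ near $0$. It is a local minimum, and we denote its value by $-g(x)$. Then $g'(x)=-s(x)$ and $g''(x)=1/p''(s(x))>0$.

For small $(x,y)$, the $m-2$ zeros of $p(s)+xs+y$ near $-1,\dots,2-m$ are real. Dividing them out gives
\[
p(s)+xs+y=\big((s-s_0)^2+\Delta\big)\,k(s),
\]
where $s_0$ and $\Delta$ are small real numbers and $k$ lies between two positive constants near $0$. Thus $E_m=\Delta_+^{1/2}$. The minimum $y-g(x)$ of the left-hand side near $0$ has the sign of $\Delta$, and it is at most $\Delta\,k(s_0)$. This proves (i).

(ii) Suppose that a polynomial $\pi$ has infinitely many zeros on the graph. By analyticity,
\[
\pi\big(-p'(s),\ sp'(s)-p(s)\big)=0\qquad\text{for all }s\in\C .
\]
For large $|x|$, the equation $p'(s)=-x$ has $m-1$ solutions, asymptotic to the $m-1$ values of $(-x/m)^{1/(m-1)}$. The corresponding numbers
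\[
sp'(s)-p(s)=-\tfrac{m-1}{m}\,xs\,(1+o(1))
\]
are distinct. If $\deg\pi\le m-2$, then $\pi(x,\cdot)=0$ for all large $|x|$, so $\pi=0$.
\end{proof}

The lemma remains true when $\alpha$ is decreased. Put
\[
Q=(-\alpha,\alpha)^2,\qquad Q_-=Q\cap\{y<g(x)\},\qquad \beta=\alpha/2,
\]
and let $T_a(x)=g(a)+g'(a)(x-a)$. Since $T_0=0$ and $g(\pm\beta)>0$, we can fix $0<b<\beta$ and $\delta_0>0$ such that, for all $|a|\le b$,
\begin{equation}\label{eq:geom}
T_a(\pm\beta)+3\delta_0<g(\pm\beta),\qquad \max_{|x|\le\beta}|T_a(x)|+3\delta_0<\alpha .
\end{equation}
For $|a|\le b$ and $0<\delta<\delta_0$, define the cap
\[
C(a,\delta)=\{(x,y):\ |x|\le\beta,\ g(x)\le y\le T_a(x)+\delta\}.
\]
It shrinks to the point $(a,g(a))$ as $\delta\downarrow0$. For a small constant $c_1>0$, it contains the set where $|x-a|\le c_1\sqrt\delta$ and $\delta/4\le y-g(x)\le\delta/2$. By Lemma \ref{lem:local}(i), there is $c_2>0$, independent of $a$ and $\delta$, such that
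\begin{equation}\label{eq:lower}
\int_{C(a,\delta)}E_m\,dx\,dy\ge c_2\delta^2 .
\end{equation}
The next lemma shows that this is the largest order that trace positivity allows.

\begin{lma}\label{lem:cap}
Let $\mu\in\Pcal(Q)$ satisfy $\mu(Q)\le1$ and $\mu(Q_-)=0$. Then
\[
\mu(C(a,\delta))\le\frac{\delta^2}{2\delta_0^2},\qquad |a|\le b,\quad 0<\delta<\delta_0 .
\]
\end{lma}

\begin{proof}
For $|u|\le2\delta_0$ and small real $\tau$, consider
\[
H=\begin{pmatrix}-\beta&0\\0&\beta\end{pmatrix},\qquad
V_\tau=\begin{pmatrix}T_a(-\beta)+u&\tau\\ \tau&T_a(\beta)+u\end{pmatrix}.
\]
For smooth $F$ we have
\begin{equation}\label{eq:second}
\frac{d^2}{d\tau^2}\Tr F(H,V_\tau)\Big|_{\tau=0}=\frac1\beta\int_{-\beta}^{\beta}\partial_y^2F\big(x,T_a(x)+u\big)\,dx .
\end{equation}
For exponentials this is the second order term of Duhamel's expansion, and the general case follows from \eqref{eq:fourier}.

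Take $F=\mu*\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is an even mollifier of small radius $\varepsilon$. By the second condition in \eqref{eq:geom}, $\Tr F(H,V_\tau)\ge0$. At $\tau=0$ this trace is the sum of the values of $F$ at the points $(\pm\beta,T_a(\pm\beta)+u)$. These values vanish by the first condition in \eqref{eq:geom}. Hence \eqref{eq:second} is nonnegative, and the function
\[
\kappa(u)=\int_{-\beta}^\beta F\big(x,T_a(x)+u\big)\,dx
\]
is convex on $[-2\delta_0,2\delta_0]$. It is nonnegative and has integral at most $1$. Since $g\ge T_a$, it vanishes for $u\le-C\varepsilon$. So $\kappa$ is nondecreasing, $\kappa(\delta_0)\le1/\delta_0$, and
\[
\kappa(u)\le(u+C\varepsilon)/\delta_0^2\qquad\text{for }-C\varepsilon\le u\le\delta_0 .
\]
The cap has positive distance from the lines $x=\pm\beta$. For small $\varepsilon$ we therefore have $\mu(C(a,\delta))\le\int_{-C\varepsilon}^{\delta+C\varepsilon}\kappa(u)\,du$. Letting $\varepsilon\downarrow0$ completes the proof.
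\end{proof}

\begin{thm}\label{thm:hierarchy}
Let $\Gcal\subset\Pcal(\Omega)$ have complexity at most $D$. Then the closed convex cone generated by $\Gcal$ is a proper subset of $\Pcal(\Omega)$. If $0\in\Omega$, it does not contain $E_{D+2}$. In particular, $\Ccal_d(\Omega)\ne\Pcal(\Omega)$ for every $d\in\N$.
\end{thm}

\begin{proof}
After a translation we may assume that $0\in\Omega$. Let $m=D+2$, and take $\alpha$ so small that $\overline Q\subset\Omega$. Suppose that $E_m$ belongs to the closed convex cone generated by $\Gcal$.

\smallskip
Step 1: an integral representation.

Fix $0\le\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $Q$. Let $\Kcal$ be the weak closure of the set of probability measures $\chi G/\int\chi G$, where $G\in\Gcal$ and $\int\chi G>0$. It is compact and metrizable, and $\chi E_m/\int\chi E_m$ lies in its closed convex hull. By \cite[Proposition 1.2]{Ph}, there is a probability measure $\mathbb P$ on $\Kcal$ such that
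\begin{equation}\label{eq:bary}
\frac{\chi E_m}{\int\chi E_m}=\int_\Kcal\mu\,d\mathbb P(\mu).
\end{equation}
Every $\mu\in\Kcal$ restricts to an element of $\Pcal(Q)$. Since $E_m=0$ on $Q_-$, we have $\mu(Q_-)=0$ for $\mathbb P$-almost every $\mu$.

\smallskip
Step 2: if $\mu\in\Kcal$ and $\mu(Q_-)=0$, then $\supp\mu$ contains only finitely many of the points $(a,g(a))$, $|a|\le b$.

Write $\mu=\lim_\nu\chi G_\nu$, where the $G_\nu$ are positive multiples of elements of $\Gcal$. The integrals of $G_\nu$ over any fixed compact subset of $Q_-$ tend to $0$. Choose compact sets $K_\nu\subset Q_-$ that eventually contain every compact subset of $Q_-$, growing so slowly that $\theta_\nu=\int_{K_\nu}G_\nu\to0$. Put $\varepsilon_\nu=\theta_\nu^{1/2}+1/\nu$.

Let $\pi_\nu$ be a polynomial of degree at most $D$, with coefficient vector of norm $1$, that vanishes on the boundary of $\{G_\nu>\varepsilon_\nu\}$. Along a subsequence, $\pi_\nu\to\pi\ne0$. By Lemma \ref{lem:local}(ii), $\pi(a,g(a))\ne0$ for all but finitely many $a\in[-b,b]$.

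For such an $a$, there is an open disc $B\subset Q$ centered at $(a,g(a))$ in which $\pi_\nu$ has no zeros for large $\nu$. Since $B$ is connected, either $G_\nu>\varepsilon_\nu$ throughout $B$, or $G_\nu\le\varepsilon_\nu$ throughout $B$. Fix a closed disc $B_0\subset B\cap Q_-$. For large $\nu$, the first alternative would give $\theta_\nu\ge\varepsilon_\nu|B_0|$, which is impossible because $\theta_\nu/\varepsilon_\nu\to0$. So the second alternative holds, and $\mu(B)=0$.

\smallskip
Step 3: the contradiction.

By Step 2, for almost every pair $(\mu,a)$ we have $\mu(C(a,\delta))=0$ for all small $\delta$. By Lemma \ref{lem:cap} and dominated convergence,
\[
\lim_{\delta\downarrow0}\int_\Kcal\int_{-b}^b\delta^{-2}\mu(C(a,\delta))\,da\,d\mathbb P(\mu)=0 .
\]
By \eqref{eq:bary} and \eqref{eq:lower}, the double integral is at least $2bc_2/\int\chi E_m>0$. This contradiction proves the first two assertions.

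\smallskip
Step 4: Mahler measures of bounded degree have bounded complexity.

Fix $d$. By \eqref{eq:M} and the Tarski--Seidenberg theorem, the condition $\exp M_P(x,y)>c$ is a Boolean combination of sign conditions on finitely many real polynomials in $x$, $y$, $c$, and the real and imaginary parts of the coefficients in \eqref{eq:P}. Fix $P$ and $c$, and multiply together those of these polynomials that do not vanish identically in $(x,y)$. The product vanishes on the boundary of $\{\exp M_P>c\}$, and its degree is bounded in terms of $d$. This proves the last assertion.
\end{proof}

The missing inequalities already occur among spectral shift functions of any single order, with polynomial test functions.

\begin{cor}\label{cor:new}
For all $n,d\in\N$ there are real polynomials $g_1,\dots,g_r$ and numbers $t_1,\dots,t_r\in(0,1]$ such that
\begin{equation}\label{eq:new}
\sum_{j=1}^r\int_\R g_j(\lambda)\,\eta_{n,H,t_jV}(\lambda)\,d\lambda\ge0
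\end{equation}
for all operators $0\le H\le I$ and $0\le V\le I$ with $V\in\Scal^n$, while the symbol of \eqref{eq:new} does not belong to $\Ccal_d((0,1)^2)$. For $d\ge2$, this symbol is not a limit of positive combinations of the functions \eqref{eq:hein} or of any other functions from Proposition \ref{prop:known}.
\end{cor}

\begin{proof}
By Theorem \ref{thm:hierarchy}, there is $m$ such that $E_m\notin\Ccal_d(\Omega)$ for every rectangle $\Omega\ni0$. Take $\Omega=(-\alpha/2,\alpha/2)^2$, with $\alpha$ from Lemma \ref{lem:local}, and note that $E_m=0$ on $[-\alpha,\alpha]\times[-\alpha,0]$. Map $\Omega$ onto $(0,1)^2$ by a dilation and a translation, and mollify. Since $\Ccal_d((0,1)^2)$ is closed, we obtain a smooth $F_0\in\Pcal(\R^2)$ that does not belong to $\Ccal_d((0,1)^2)$ and vanishes near $[0,1]\times\{0\}$. Thus $F_0=y^nF_1$, with $F_1$ smooth on a closed square $S$ that contains $[0,1]^2$ in its interior.

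By Duhamel's expansion and H\"older's inequality, $|\partial_b^n\Tr e^{i(aH+bV)}|\le\|V\|_n^n$ for real $a,b$. By a cutoff and Fourier inversion, every smooth $G$ and all matrices $0\le H,V\le I$ satisfy
\[
|\Tr(y^nG)(H,V)|\le C\|G\|_{C^3(S)}\Tr V^n .
\]
Given $\varepsilon>0$, choose a real polynomial $F_2$ with $C\|F_2-F_1\|_{C^3(S)}\le\varepsilon$, and put $F=y^n(F_2+\varepsilon)$. Then $\Tr F(H,V)\ge\Tr F_0(H,V)\ge0$ for all such matrices. For small $\varepsilon$ we also have $F\notin\Ccal_d((0,1)^2)$.

If $f(\lambda)=\lambda^k$ with $k\ge n$, then the symbol of $\int f^{(n)}\eta_{n,H,tV}\,d\lambda$ is
\[
\sum_{i=n}^k\binom ki t^ix^{k-i}y^i .
\]
Take $k-n+1$ distinct values $t\in(0,1]$ and invert a Vandermonde matrix. This shows that every monomial divisible by $y^n$ is a linear combination of such symbols. Hence $F$ is the symbol of a functional of the form \eqref{eq:new}. The spectral shift functions involved are supported in $[0,2]$, so we may cut off the $g_j$ outside this interval. Theorem \ref{thm:main-ssf} then extends the inequality from matrices to operators. The last assertion follows from Proposition \ref{prop:known}.
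\end{proof}

\end{document}
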